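\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{fullpage}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\up}{\nearrow}
\newcommand{\dn}{\searrow}
\newcommand{\w}[1]{\mathtt{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A characterization of the permutations\\ sortable with two stacks in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The question of which permutations can be sorted by two stacks in series goes back to Knuth and Tarjan.
  It is known that infinitely many patterns have to be avoided, and that sortability can be tested in polynomial time,
  but the obstructions have not been described. We describe them.
  We give four explicit rules, each saying that the order in which two elements leave the first stack
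  \emph{forces} the order in which two elements of another pair do,
  and we prove that a permutation is sortable if and only if no closed chain of forcings passes through both orders of some pair.
  This yields an explicit set of avoided patterns for the class,
  and shows that sortability can be decided in nondeterministic logarithmic space.
  We also prove that the basis of the class grows exponentially,
  and that every 321-avoiding permutation occurs in one of its elements.
\end{abstract}

\section{Introduction}

The study of sorting with stacks begins with Knuth \cite{Kn},
who proved that one stack sorts a permutation precisely when the permutation avoids 231.
Networks of stacks were considered soon afterwards by Even and Itai \cite{EI}, Tarjan \cite{T} and Pratt \cite{P}.
For two stacks \emph{in parallel} the obstructions are well understood:
a permutation can be sorted if and only if an associated graph has no odd cycle \cite{EI},
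and the minimal unsortable permutations can be listed, with boundedly many of each length \cite{P}.

When two stacks are connected \emph{in series}, there are three operations:
push the next input element onto the first stack, move the top of the first stack onto the second,
and move the top of the second stack to the output.
We call a permutation \emph{sortable} if some sequence of these operations outputs the identity.
Sortable permutations form a class, and Murphy \cite{M} showed that its basis is infinite.
They have been counted up to length 19 \cite{EG}.
The strongest structural result is due to Pierrot and Rossin \cite{PR1,PR2},
who decide sortability in polynomial time by maintaining a compact encoding of the relevant stack configurations.
Their algorithm does not say what an unsortable permutation looks like.

The difficulty of this machine has led to a number of restricted versions.
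One can prescribe a greedy algorithm \cite{We}, keep the first stack increasing \cite{AMR} or decreasing \cite{Sm},
or run a greedy algorithm in which the first stack avoids a given pattern, as Cerbai, Claesson and Ferrari do in \cite{CCF}.
Among their motivations is the lack of an explicit description of the avoided patterns for the unrestricted machine.

\bigskip

In this paper we give such a description.
A sorting is essentially determined by the order $\prec$ in which the elements pass from the first stack to the second.
We list four situations in which a relation $u\prec v$ forces another relation $u'\prec v'$.
Two of them involve just three elements, and the other two are witnessed by walks in the plot of the permutation.
A \emph{knot} is a closed chain of forcings which contains both $u\prec v$ and $v\prec u$, for some $u$ and $v$.
Our main result, Theorem~\ref{main}, is that
\begin{center}
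\emph{a permutation is sortable if and only if it has no knot.}
\end{center}
Thus knots are to stacks in series what odd cycles are to stacks in parallel.

The absence of knots immediately provides a way of orienting all pairs of elements which respects the rules.
The difficulty is that this orientation need not be transitive.
In this respect our model is the characterization of comparability graphs by Ghouila-Houri \cite{G} and by Gilmore and Hoffman \cite{GH}.
The idea of recording which stack holds each element at the right-to-left minima comes from Pierrot and Rossin \cite{PR1,PR2},
although we use none of their results.
Our staircases are a variant of the staircase decomposition of 321-avoiding permutations \cite{AAB}.

\bigskip

Section~\ref{prelim} collects the preliminaries.
In Section~\ref{knots} we define knots, state the main theorem and prove its easier half.
The other half occupies two sections:
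in Section~\ref{nodefect} we show that only one kind of intransitive triple matters,
and in Section~\ref{repair} we remove all triples of that kind.
Section~\ref{basis} shows that the basis is much richer than for parallel stacks,
and that the most elaborate of our rules cannot be omitted.
The last section records what remains open, in particular the enumeration of sortable permutations.

\section{Preliminaries and notations}\label{prelim}

We identify a permutation $\pi$ with its plot, whose points we call \emph{entries}; the symbol $<$ compares their values.
If $x$ is to the left of $y$, we write $x\up y$ when $x<y$ and $x\dn y$ when $x>y$.
In the latter case $x$ and $y$ are \emph{inverted}.
A relation involving a set is meant to hold for all of its members.
The \emph{components} of a set of entries are the connected components of its graph of inversions.
They are the summands of its direct sum decomposition, so any two of them are related by $\up$.

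Put $Q(x)=\{ w\, |\, x\dn w\}$.
By a \emph{minimum} we always mean a right-to-left minimum, i.e. an entry $x$ with $Q(x)=\emptyset$.
The minima form an increasing sequence, and those in $Q(x)\cup \{ x\}$ form a nonempty interval $I(x)$ of it.
Two entries \emph{overlap} if their intervals meet.
If $x\dn y$, then $I(y)\subseteq I(x)$.
If $x\up y$, then $x$ and $y$ overlap if and only if $Q(x)\cap Q(y)\neq \emptyset$.
It follows that, if $x$ overlaps an entry $z$ on its right, then it overlaps every entry positioned between $x$ and $z$.

A \emph{weak schedule} is a tournament $\prec$ on the entries such that the following hold at every entry $x$:
\begin{itemize}
\item[(H)] if $x,y,z$ appear in this order from left to right and $x\prec y$, then $x\prec z$;
\item[(V)] if $x>y>z$ and $y\prec x$, then $z\prec x$.
\end{itemize}
A \emph{schedule} is a weak schedule which is a linear order.

\begin{lemma}\label{schedule}
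A permutation is sortable if and only if it has a schedule.
\end{lemma}

\begin{proof}
A stack can turn a sequence into a given rearrangement if and only if
no three elements which enter in the order $x,y,z$ have to leave in the order $z,x,y$ \cite[Section 2.2.1]{Kn}.
So (H) says that the first stack can turn $\pi$ into the order $\prec$, and (V) says that the second stack can sort that order.
The two passes can be run together, since each pop of the first is a push of the second.
\end{proof}

Reflecting the plot in the antidiagonal and reversing $\prec$ exchanges ``left of'' with ``above'', and (H) with (V).
It preserves $\dn$ and reverses $\up$.
We call this the \emph{mirror} symmetry. Every statement below has a mirror image, which we use freely.

\bigskip

A \emph{block} is a component $K$ of some $Q(x)$, and every such $x$ is a \emph{carrier} of $K$.
An entry which is neither to the left of $K$ nor above $K$ lies in $Q(x)$ and in no other component, so it belongs to $K$.
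In particular $Q(w)\subseteq K$ for $w\in K$.
The lowest entry $f(K)$ and the rightmost entry $\ell (K)$ of $K$ are minima, and $K$ contains all the minima between them.

The entries outside $K$ which are inverted with some entry of $K$ are of four kinds:
\begin{itemize}
\item \emph{west} entries, which are to the left of $K$ and have a value between two values of $K$;
\item \emph{north} entries, which are above $K$ and have a position between two positions of $K$;
\item the carriers of $K$;
\item \emph{outer} entries, i.e. entries $z$ with $z\dn K$ which are not carriers.
\end{itemize}
An entry $z$ with $z\dn K$ is a carrier precisely when $Q(z)$ contains no entry of these four kinds.
Hence the carriers form an increasing sequence, and $v\up c\up z$ for every west entry $v$, carrier $c$ and north entry $z$.
Let $X(K)$ be the set of west entries, carriers and north entries.
By descent we also get that
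\begin{equation}\label{outer}
\text{for every outer entry $z$ of $K$ there is $u\in X(K)$ with $z\dn u$.}
\end{equation}
We say that $K$ is \emph{plain} if $X(K)$ is increasing.
In that case, by \eqref{outer}, if $x\in X(K)$ then $Q(x)$ contains no entry of the four kinds.

\begin{lemma}\label{nested}
If a block $K'$ meets a plain block $K$, then one of them contains the other.
\end{lemma}

\begin{proof}
A carrier $c$ of $K'$ is inverted with an entry of $K$.
If $c\in K$, then $K'\subseteq Q(c)\subseteq K$.
If $c\in X(K)$, then no inversion inside $Q(c)$ leaves $K$, so again $K'\subseteq K$.
If $c$ is outer, then $K$ is a connected subset of $Q(c)$, so $K\subseteq K'$.
\end{proof}

Two entries $x\up y$ are \emph{tight} if they are both west entries, or both north entries, of some block.
More concretely, the first alternative means that there are an entry $z$ with $y\up z$
and a path of inversions inside $Q(z)$ from an entry below $x$ to an entry above $y$.
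The smallest example is given by 2 and 3 in 23541.

Given a weak schedule, a \emph{defect} is a triple with $x\up y$, $h\in Q(x)\cap Q(y)$ and $x\prec h\prec y\prec x$.
A block $K$ is \emph{mixed} if it has carriers $x\up y$ with $x\prec K\prec y$.

\begin{lemma}\label{basic}
Every weak schedule has the following properties.
\begin{enumerate}
\item If $x$ is a carrier of $K$, then $x\prec K$ or $K\prec x$.
\item If $x\up y$ and $x\prec y$, then $x\prec h\prec y$ for all $h\in Q(x)\cap Q(y)$.
\item If $x,y,h$ form a defect, then $x$ and $y$ carry a common block containing $h$, and this block is mixed.
\item A mixed block $K$ is plain, its west entries precede $K$, and its north entries follow $K$.
\item If $x\up y$ are tight, then $y\prec x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item If $x\dn w\dn w'$, then $x\prec w$ implies $x\prec w'$ by (H), and $w\prec x$ implies $w'\prec x$ by (V).
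\item Apply (H) at $x$ and (V) at $y$.
\item Let $K$ and $K'$ be the blocks of $x$ and $y$ containing $h$, so that $x\prec K$ and $K'\prec y$.
Since $y\prec x$, (H) shows that $K$ is to the right of $y$.
Thus $K\subseteq Q(y)$, whence $K\subseteq K'$. The mirror argument gives $K'\subseteq K$.
\item Let $x\up y$ be carriers with $x\prec K\prec y$, and let $z$ be a north entry.
Then $x\prec z$ by (H), so $K\prec z$ by (V).
Suppose that $z\dn z'$ for another north entry $z'$.
As $z'\dn \ell (K)$, part 1 gives $z'\prec z$.
Then $y\prec z$ by (V) and $y\prec \ell (K)$ by (H), which is false.
So the north entries are increasing. The west entries are handled by the mirror argument.
\item Suppose that $x,y$ are west entries of a block $K$ with carrier $z$ and highest entry $w$, and that $x\prec y$.
Then we get successively $f(K)\prec y$ by (V), $z\prec y$ by (H), $z\prec w$ by (V),
$z\prec f(K)$ by part 1, $z\prec x$ by (V), and $y\prec x$ by (H), a contradiction. \qedhere
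\end{enumerate}
\end{proof}

\section{Knots}\label{knots}

From now on a \emph{pair} $(u,v)$ of distinct entries stands for the statement $u\prec v$.
We wish to say when two pairs are incompatible.
Three cases are already visible in the previous section.
The fourth arises because two stacks can act as a queue:
an increasing sequence can be piled up in the first stack and moved to the second in batches,
at moments which are restricted by the entries lying below it.

A \emph{belt} consists of two disjoint sets of entries $X$ and $W$, such that $X$ is increasing
and every component of $W$ is contained in $Q(x)$ for some $x\in X$.
Such an $x$ is said to \emph{cover} the component.
A \emph{staircase} is a function $\varphi :X\cup W\rightarrow \mathbb{Z}$, even on $X$ and odd on $W$, such that
$$
\varphi (u)\leq \varphi (v)\ \text{ if } u\up v,
\qquad
|\varphi (u)-\varphi (v)|\leq 1\ \text{ if } u\dn v .
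$$
It is constant on each component of $W$, and its level sets in $X$ represent the batches.
A \emph{belt pair} is a pair made of two entries of $X$, or of an entry of $X$ and an entry of a component that it covers, in either order.
A staircase \emph{realizes} the belt pair $(u,v)$ if $\varphi (u)<\varphi (v)$, or if $\varphi (u)=\varphi (v)$ and $v\up u$.

Given two belt pairs, possibly equal, form a weighted digraph on $X\cup W$ as follows.
Let $\varepsilon (u,v)$ be 1 if exactly one of $u,v$ lies in $X$, and 0 otherwise.
\begin{itemize}
\item If $u\up v$, there is an arc from $u$ to $v$ of weight $\varepsilon (u,v)$.
\item If $u\dn v$, there are arcs in both directions of weight $-\varepsilon (u,v)$.
\item Each given pair $(u,v)$ is an additional arc, of weight 2 if $u\up v$, 0 if $v\up u$, and 1 otherwise.
\end{itemize}
The two pairs \emph{jam} the belt if this digraph has a closed walk of positive weight.
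The staircases realizing both pairs are the functions with the right parities for which
$\varphi (v)-\varphi (u)$ is at least the weight of every arc from $u$ to $v$.
Subtracting 1 on $W$ makes all the bounds even, so the usual criterion for difference constraints applies:
\emph{two pairs jam a belt if and only if no staircase realizes both.}
We call two belt pairs \emph{exceptional} if they are $(x,w)$ and $(w',y)$, with $w,w'\in W$ and $y\up x$.

\bigskip

Two pairs are in \emph{conflict} in each of the following cases:
\begin{itemize}
\item[(H)] they are $(x,y)$ and $(z,x)$, where $x,y,z$ appear in this order from left to right;
\item[(V)] they are $(y,x)$ and $(x,z)$, where $x>y>z$;
\item[(T)] they are $(x,u)$ and $(u,y)$, where $x\up y$ are tight;
\item[(J)] they are belt pairs, not exceptional, which jam their belt.
\end{itemize}
A pair \emph{forces} $(u,v)$ if it is in conflict with $(v,u)$.
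A \emph{knot} is a cyclic sequence of pairs, each forcing the next, which contains some pair together with its reverse.

For instance, writing $uv$ for $(u,v)$, the permutation 2435761 has the knot
$$
43,\ 45,\ 15,\ 75,\ 76,\ 71,\ 74,\ 34,\ 14,\ 74,\ 76,\ 71,\ 72,\ 42,\ 43,
$$
which uses only (H) and (V).
For an example of (J), take $3\,6\,2\,7\,9\,1\,4\,10\,8\,5$ with $X=\{ 3,6,7,9,10\}$ and $W$ the remaining entries.
The pairs $(6,3)$ and $(10,9)$ jam this belt, since the closed walk $10,9,1,2,7,8,5,6,3,4,10$ has weight 2.

\begin{theorem}\label{main}
A permutation can be sorted by two stacks in series if and only if it has no knot.
\end{theorem}

The \emph{support} of a knot consists of the entries of its pairs, together with a witness for each step:
the entry $z$ and the path of inversions for (T), and the belt for (J).
A knot is still a knot in the pattern formed by its support. So the theorem has the following form in terms of patterns.

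\begin{corollary}
Let $\mathcal{K}$ be the set of permutations which are the support of a knot.
The class of sortable permutations is $\Av (\mathcal{K})$, and its basis is the set of minimal elements of $\mathcal{K}$.
\end{corollary}

One half of Theorem~\ref{main} follows from the next proposition.
Indeed, a schedule satisfies one of the two opposite pairs of a knot, and it would then have to satisfy all the pairs of the knot.

\begin{prop}\label{sound}
No schedule satisfies two pairs which are in conflict.
\end{prop}

\begin{proof}
For (H) and (V) this is the definition, and for (T) it follows from Lemma~\ref{basic}(5) and transitivity.
For (J), let the schedule $\prec$ satisfy two belt pairs which are not exceptional. We construct a staircase realizing them.

Let $X=\{ x_1 \up x_2 \up \cdots \}$. Put $\varphi (x_1 )=0$,
and let $\varphi (x_{i+1})-\varphi (x_i )$ be 2 if $x_i \prec x_{i+1}$ and 0 otherwise.
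By (H), (V) and transitivity, for $x\up y$ in $X$ we have $x\prec y$ if and only if $\varphi (x)<\varphi (y)$.
So the given pairs inside $X$ are realized.

Since the pairs are not exceptional, there is $x_0 \in X$ such that $x\leq x_0$ for each given pair $(x,w)$
and $x_0 \leq y$ for each given pair $(w,y)$, where $w\in W$.
The entries covering a component $K$ of $W$ form an interval of $X$; let $c(K)$ be the one nearest to $x_0$.
The ends of these intervals move monotonically with $K$, so $K\up K'$ implies $c(K)\leq c(K')$.
With $c=c(K)$, let $\varphi$ take on $K$ the value $\varphi (c)+1$ if $c\prec K$, and $\varphi (c)-1$ if $K\prec c$.

We check the staircase conditions for $x\in X$ and $w\in K$.
They are clear for $x=c$, and by mirror symmetry we may assume that $x\up c$, so that $\varphi (x)\leq \varphi (c)$.
\begin{itemize}
\item Suppose that $x\up w$. If $K\prec c$, then $x\prec c$ by (V). So in either case $\varphi (x)<\varphi (w)$.
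\item Suppose that $x\dn w$. If $c\prec K$, then $c\prec x$ by (V), so $\varphi (x)=\varphi (c)=\varphi (w)-1$.
If $K\prec c$, we need $\varphi (x)\geq \varphi (c)-2$.
Otherwise $x\prec y\prec c$ for some $y\in X$ between $x$ and $c$, and Lemma~\ref{basic}(2) gives $w\prec y\prec w$.
\end{itemize}
Next let $K\up K'$ and $c'=c(K')$. If $\varphi (c)<\varphi (c')$, then $\varphi (K)\leq \varphi (K')$.
Otherwise $\varphi (c)=\varphi (c')$ and $c'\preceq c$.
Then $c\prec K$ implies $c'\preceq c\prec K'$ by (H), and again $\varphi (K)\leq \varphi (K')$.

Finally, let $(x,w)$ be a given pair with $w\in K$, so that $x\leq c$.
If $c\prec K$, then $\varphi (x)\leq \varphi (c)<\varphi (w)$.
Otherwise $x\prec w\prec c$, so $\varphi (x)\leq \varphi (c)-2<\varphi (w)$.
The pairs $(w,y)$ are the mirror case.
\end{proof}

\section{Weak schedules without defects}\label{nodefect}

A weak schedule may contain several kinds of cyclic triangles. We now show that only defects are a real obstacle.

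\begin{prop}\label{proper}
A permutation which has a weak schedule without defects is sortable.
\end{prop}

\begin{proof}
In any weak schedule, (H) implies that a cyclic triangle on entries $x,y,z$, listed from left to right, is $x\prec z\prec y\prec x$.
By (V), the pattern of $xyz$ is then 123, 231 or 312. The triangles of pattern 231 are the defects.

Let $\prec$ have no defects, and let $D$ be its restriction to overlapping entries.
We claim that $D$ is acyclic.
Overlapping defines an interval graph, in which every cycle of length at least 4 has a chord,
so a shortest directed cycle of $D$ is a triangle $x\prec z\prec y\prec x$ as above.
If its pattern is 312, then $y$ and $z$ lie in the same block of $x$, since they overlap; this contradicts Lemma~\ref{basic}(1).
If its pattern is 123, the three intervals have a common minimum $h$, and $x\prec h\prec z$ by Lemma~\ref{basic}(2).
Then $x,y,h$ or $y,z,h$ is a defect, according to whether $h\prec y$ or $y\prec h$. This proves the claim.

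A \emph{ladder} from $x$ to $z$ is a sequence $x=x_0 \up x_1 \up \cdots \up x_k =z$ in which $x_i$ overlaps $x_{i+1}$ and $x_{i+1}\prec x_i$.
Let the tournament $\prec^*$ agree with $D$ on overlapping entries, and for other entries $x\up z$
put $z\prec^* x$ if and only if there is a ladder from $x$ to $z$.
Since $D$ is acyclic, this description of $\prec^*$ is in fact valid for all $x\up z$.

To verify (H), let $x,y,z$ appear from left to right, with $z\prec^* x$; we need $y\prec^* x$.
If $x$ overlaps $z$, then it overlaps $y$, and we use (H) for $\prec$.
Otherwise take a ladder from $x$ to $z$, which we may assume does not contain $y$.
Then $y$ is positioned between some $x_i$ and $x_{i+1}$, so it overlaps $x_i$ and $y\prec x_i$.
If $y>x_i$, we get a ladder from $x$ to $y$.
If $y<x$, then $y$ overlaps $x$, and $y\prec x$ since $D$ is acyclic.
In the remaining case $x_j <y<x_{j+1}$ for some $j<i$.
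Then $x_{j+1}\dn y$, and $x_{j+1}\prec y$ by (V), which closes a cycle of $D$.
So (H) holds, and (V) holds by mirror symmetry.

Thus $\prec^*$ is a weak schedule. It has no cyclic triangle of pattern 231, as this would lie in $D$,
and none of pattern 123, as ladders can be concatenated.
In one of pattern 312, a ladder from $y$ to $z$ would lie in $Q(x)$, hence in a single block of $x$, contradicting $y\prec x\prec z$.
So $\prec^*$ is a schedule.
\end{proof}

\section{Removing the defects}\label{repair}

In this section $\pi$ has no knot.
Forbidding all conflicts is a 2-satisfiability problem whose implications are the forcings.
Such a problem is satisfiable unless some literal and its negation imply each other through chains of implications \cite{APT}.
So there is a tournament which satisfies no two conflicting pairs.
We modify it by putting $x\prec y$ whenever $x\up y$ do not overlap.
The result is still a weak schedule, since an entry overlapping $z$ on its right overlaps everything in between, and likewise in the mirror.
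It still avoids all conflicts between pairs of overlapping entries, and we will apply (T) and (J) only to such pairs.
We fix this weak schedule $\prec$.

By Lemma~\ref{basic}(3), defects occur only at mixed blocks.
We will group the mixed blocks into belts, replace $\prec$ by a linear order on each belt,
and show that these replacements do not interfere with one another.

\bigskip

For a plain block $K$, let $a(K)$ be the rightmost entry to the left of $K$ which is not in $X(K)$,
and let $L(K)$ be the set of entries of $X(K)$ to the left of $a(K)$.
If $a(K)$ does not exist, then $L(K)=\emptyset$.
In the mirror, $b(K)$ is the lowest entry above $K$ which is not in $X(K)$, and $U(K)$ is the set of entries of $X(K)$ above $b(K)$.
So $L(K)$ is an initial segment of $X(K)$, and $U(K)$ is a final segment.
An increasing set is \emph{tight} if every two of its entries are tight, and \emph{loose} otherwise.

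For consecutive minima $m\up m'$, let $S(m,m')$ be the set of entries $x$ with $x\dn m$ and $x\dn m'$,
and let $M(m,m')$ be the set of $x\in S(m,m')$ such that $Q(x)$ is disjoint from $S(m,m')$. This is an increasing set.

\begin{lemma}\label{loose}
Let $K$ be plain, with $L(K)$ loose. Then $a(K)$ and $f(K)$ are consecutive minima,
$L(K)=M(a(K),f(K))$, and the last entry of this set is a carrier of $K$.
\end{lemma}

\begin{proof}
Write $a,f,L$ for $a(K),f(K),L(K)$. No outer entry $z$ of $K$ satisfies $L\up z$.
Indeed, the entry $u$ given by \eqref{outer} would be to the right of $L$, hence above $L$.
Then $L$ would consist of west entries of the block of $z$ containing $K$ and $u$, and so it would be tight.

If $a>f$, then $a$ is outer, and \eqref{outer} gives $L\up a$. So $a<f$.
Every entry to the right of $a$ is at least $f$, so $a$ and $f$ are consecutive minima.
Each entry of $S(a,f)$ lies in $L$ or is outer, whence $L\subseteq M(a,f)$.
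If $z\in M(a,f)\setminus L$, then $z$ is outer and the entry $u$ of \eqref{outer} is not in $L$.
So $z$ is above $L$, and $L\up z$ since $M(a,f)$ is increasing. This has been excluded.
Finally, if the last entry of $L$ were a west entry, all its entries would be, and $L$ would be tight.
\end{proof}

For plain blocks, write $K\rightarrow K'$ if $\ell (K)\up f(K')$ are consecutive minima and both $U(K)$ and $L(K')$ are loose.
By Lemma~\ref{loose} and its mirror image, in this case $a(K')=\ell (K)$, $b(K)=f(K')$ and $U(K)=L(K')$.
Moreover $K\up K'$, and each of the two blocks determines the other.

A \emph{chain} $R$ is a sequence $K_1 \rightarrow \cdots \rightarrow K_s$ of $s\geq 1$ plain blocks. We put
$$
W=K_1 \cup \cdots \cup K_s ,\qquad X=X(K_1 )\cup \cdots \cup X(K_s ).
$$
We write $a,f,L$ for $a(K_1 ),f(K_1 ),L(K_1 )$ and $b,\ell ,U$ for $b(K_s ),\ell (K_s ),U(K_s )$, adding the argument $R$ when needed.
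A nonempty final segment of $X(K_i )$ is an initial segment of $X(K_{i+1})$, so $X$ is increasing and $(X,W)$ is a belt.
By \eqref{outer}, $X$ contains no outer entry of any $K_i$.
The \emph{columns} of $R$ are the entries to the right of $a$ (from the first entry on, if $a$ does not exist), up to and including $\ell$.
They are exactly the entries of $(X\setminus L)\cup W$.

A \emph{run} is a maximal chain of mixed blocks. Every mixed block belongs to exactly one run.
Given a run, let $a^+$ and $\ell^+$ be the entries immediately to the right of $a$ and $\ell$,
and let $b^-$ and $f^-$ be those immediately below $b$ and $f$. Define
\begin{align*}
A&=\{ x\in L\, |\, x\prec a, \text{ or $L$ is tight and } x\prec a^+ \} ,\\
A^*&=\{ x\in X\, |\, x\prec f^-, \text{ or $L$ is tight, $x\in L$ and } x\prec f\} ,\\
Z&=\{ x\in U\, |\, b\prec x, \text{ or $U$ is tight and } b^- \prec x\} ,\\
Z^*&=\{ x\in X\, |\, \ell^+ \prec x, \text{ or $U$ is tight, $x\in U$ and } \ell \prec x\} ,
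\end{align*}
where a relation involving a nonexistent entry is false.
The last two sets are the mirror images of the first two. By (H) and (V),
\begin{equation}\label{ends}
A\prec a^+ ,\qquad A^* \prec f,\qquad b^- \prec Z,\qquad \ell \prec Z^* .
\end{equation}
These are relations that we will have to preserve.
The next lemma says that $\prec$ behaves like a true schedule at the beginning of a run.

\begin{lemma}\label{start}
In a run with $L=\{ x_1 \up \cdots \up x_k \}$ we have $A\subseteq A^* \subseteq L$, and one of the following holds:
\begin{itemize}
\item[(i)] there is $1\leq i<k$ such that $A^* \subseteq \{ x_1 ,\ldots ,x_i \}$ and, for $p<q$,
we have $x_p \prec x_q$ if and only if $p\leq i<q$;
\item[(ii)] $x_q \prec x_p$ for all $p<q$, and $A$ and $A^*$ are (possibly empty) final segments of $L$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x\in X$ and $x\prec f^-$, then $x$ overlaps $f^-$.
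So $x$ is to the left of a minimum smaller than $f$, hence to the left of $a$. Thus $A^* \subseteq L$.

If $L$ is tight, then $A=\{ x\in L\, |\, x\prec a^+ \}$ and $A^* =\{ x\in L\, |\, x\prec f\}$.
So $A\subseteq A^*$ by (H), and (ii) follows from Lemma~\ref{basic}(5) and (T).

Let $L$ be loose, so that $L=M(a,f)$ by Lemma~\ref{loose}. Then $A\subseteq A^*$ by (V). We first prove:
\begin{itemize}
\item[$(*)$] if $y\up y'$ are in $L$ and $y$ carries a mixed block $J$ containing $a$, then $y,y'$ are tight.
\end{itemize}
No entry of $Q(y)$ has both $a$ and $f$ in its interval, and inverted entries have nested intervals.
Hence $\ell (J)=a$. Since the run is maximal, $U(J)$ is tight.
If $y'$ were an outer entry of $J$, the entry $u\in X(J)$ given by \eqref{outer} would be above $y$ and to the left of $a$.
It would then lie in $S(a,f)$, against $y'\in M(a,f)$.
So $y,y'\in X(J)$. Both are above $f$, and $b(J)\leq f$, so both lie in $U(J)$. This proves $(*)$.

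It follows that, for $x\up y$ in $L$,
\begin{equation}\label{split}
x\prec y \quad \text{if and only if}\quad x\prec a\prec y .
\end{equation}
Indeed, one direction is Lemma~\ref{basic}(2).
A failure of the other is a defect, so $x,y$ would be tight by Lemma~\ref{basic}(3) and $(*)$, contradicting (T).

Suppose that $x_i \prec a\prec x_{i+1}$ for some $i$.
By \eqref{split}, (H) and (V), we have $x_p \prec x_q$ whenever $p\leq i<q$.
So $x_1 ,\ldots ,x_i$ precede $a$ and $f$, and the other entries of $L$ follow $a$ and $f$. This gives (i).

Otherwise $A=\{ x\in L\, |\, x\prec a\}$ is a final segment, and $x_q \prec x_p$ for all $p<q$ by \eqref{split}.
It remains to take $y\in A^* \setminus A$ and $y'\in L$ with $y\up y'$, and to show that $y'\prec f^-$.
We have $a\prec y\prec f^-$. So $f^- \neq a$, whence $f^- \dn a$, and $f^- \up y$ by Lemma~\ref{basic}(1).
If $a\prec f^-$, then $y'\prec f^-$ by (H).
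If $f^- \prec a$, then $f^- ,y,a$ is a defect, so $y,y'$ are tight by $(*)$, and $y'\prec f^-$ by (T).
\end{proof}

Thanks to this lemma, all that must be preserved at one end of a run is captured by a single pair.
This is why conflicts between just two pairs are enough.

\begin{lemma}\label{local}
For every run $R$ there is a linear order $\prec_R$ on $X\cup W$ such that:
\begin{enumerate}
\item within $X\cup W$, conditions (H) and (V) hold at every entry of $X$;
\item $\prec_R$ agrees with $\prec$ on $L$, on $U$, and on every $\{ x,w\}$ such that $w\in K_i$ and $x\in X$ is not a carrier of $K_i$;
\item the relations \eqref{ends} hold for $\prec_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose a belt pair $\alpha$ satisfied by $\prec$. In case (i) of Lemma~\ref{start}, let $\alpha =(x_i ,x_{i+1})$.
In case (ii), take the first option that applies:
\begin{itemize}
\item $\alpha =(x_k ,a^+ )$, if $A\neq \emptyset$ and $a^+ \in X$;
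\item $\alpha =(x_k ,f)$, if $A^* \neq \emptyset$ and $x_k$ is a carrier of $K_1$;
\item $\alpha =(x_k ,x_1 )$, if $k\geq 2$.
\end{itemize}
Choose $\omega$ at the other end by the mirror rule.
If only one of the two pairs is defined, we use it twice.
If neither is, we use twice a pair satisfied by $\prec$ which is made of $f$ and a carrier of $K_1$.

Suppose first that $\alpha$ and $\omega$ are not exceptional. By (J), some staircase $\varphi$ realizes both.
Let $\prec_R$ order the entries by $\varphi$, breaking ties by decreasing value in $X$ and arbitrarily in $W$.
For $x\in X$ and $y$ to its right, $x\prec_R y$ means $\varphi (x)<\varphi (y)$.
Assume this, and let $z$ be to the right of $y$.
If $y\up z$, then $\varphi (z)\geq \varphi (y)$. If $y\dn z$, then $\varphi (z)$ is odd and at least $\varphi (y)-1$.
In both cases $\varphi (z)>\varphi (x)$. Together with the mirror argument, this proves 1.

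If $x\in X$ is not a carrier of $K_i$, then it is related by $\up$ to some entry of $K_i$,
and this determines the sign of $\varphi (x)-\varphi (K_i )$.
The outcome agrees with $\prec$: for west and north entries by Lemma~\ref{basic}(4),
and for the others because they overlap no entry of $K_i$.

On $L$, and on $a^+$ if $a^+ \in X$, the function $\varphi$ is weakly increasing with values $\varphi (f)\pm 1$.
West entries of $K_1$ take the lower value. If $a^+ \notin X$, then $a^+ \in K_1$ and $\varphi (a^+ )=\varphi (f)$.
In case (i), therefore, the entries of $L$ taking the lower value are $x_1 ,\ldots ,x_i$, and $\varphi (a^+ )\geq \varphi (f)$.
In case (ii), the choice of $\alpha$ makes $\varphi$ constant on $L$,
smaller than $\varphi (f)$ if $A^* \neq \emptyset$, and smaller than $\varphi (a^+ )$ if $A\neq \emptyset$.
With the mirror statements, this proves 2 and 3.

Now suppose that $\alpha$ and $\omega$ are exceptional.
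Then $\alpha =(x_k ,f)$ and $\omega =(\ell ,y)$, where $y$ is the first entry of $U$ and $y\up x_k$.
Both ends are in case (ii), with $x_k \in A^*$, $y\in Z^*$ and $y,x_k \in L\cap U$.
We claim that $X\dn W$. If $v\in X$ and $v\up w\in W$, then $v\notin U$, so $v\up y$ and $v\in L$, whence $y\prec v$.
But $\ell \prec y$ gives $w\prec y$ by (H), and then $v\prec y$ by (V).
This contradiction and its mirror image prove the claim.
So every entry of $X$ carries every $K_i$.
By \eqref{ends} and (H), the sets $A^*$ and $Z^*$ are disjoint.
As $Z^*$ is an initial segment of $U$ missing $x_k$, it lies in $L$, and hence below $A^*$.
Let $\prec_R$ list $X$ by decreasing value, with all of $W$ inserted just after the smallest entry of $A^*$.
Then 1 and 2 are immediate. So is 3, because the choice of $\alpha$ and $\omega$ shows that
$a^+ \in W$ if $A\neq \emptyset$, and $b^- \in W$ if $Z\neq \emptyset$.
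\end{proof}

We say that a run $R$ \emph{reverses} $\{ u,v\} \subseteq X\cup W$ if at least one of $u,v$ is in $X$
and $\prec_R$ disagrees with $\prec$ on them.
It is \emph{active at $x$} if it reverses some $\{ x,y\}$ with $y$ to the right of $x$.
By Lemma~\ref{local}(2), in this case $x\in X$ and $y$ is a column of $R$. Moreover,
\begin{equation}\label{inactive}
\text{$R$ is not active at any entry of $A\cup Z^*$.}
\end{equation}
Indeed, by \eqref{ends} and (H), in both $\prec$ and $\prec_R$ an entry of $A$ precedes all the columns,
and an entry of $Z^*$ follows all the columns to its right.

\begin{lemma}\label{unique}
At most one run is active at any entry.
\end{lemma}

\begin{proof}
Let $R$ and $R'$ be distinct runs, both active at $x$. We distinguish two cases.

\begin{itemize}
\item The columns of $R$ and $R'$ are disjoint, say with those of $R$ on the left. Then $x\in L(R')$.
By \eqref{inactive} we have $a(R')\prec x\prec \ell^+ (R)$,
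so (H) forces $a(R')=\ell (R)$ and $a^+ (R')=\ell^+ (R)$.
Thus $\ell (R)$ and $f(R')$ are consecutive minima, and $x\in U(R)$ since $x$ is above $f(R')$.
As runs are maximal, $L(R')$ or $U(R)$ is tight.
Accordingly $x\in A(R')$ or $x\in Z^* (R)$, contradicting \eqref{inactive}.

\item The columns of $R$ and $R'$ meet. They then share a minimum, so a block $K$ of $R$ meets a block $K'$ of $R'$.
By Lemma~\ref{nested} we may assume that $K'\subsetneq K$. Let $c$ be a carrier of $K$ with $K\prec c$.

If $J\subsetneq K$ is a plain block with $f(J)=f(K)$, then $L(J)$ is tight.
Suppose not. As $c$ is an outer entry of $J$, Lemma~\ref{loose} puts $c$ in $S(a(J),f(J))$ but not in $M(a(J),f(J))$.
So $Q(c)$ contains an entry inverted with both minima, and $a(J)\in K$. This is absurd, since $a(J)<f(K)$.

Consequently, if $J'\rightarrow J\subsetneq K$, then $f(J)\neq f(K)$. So $\ell (J')\in K$, and $J'\subsetneq K$ by Lemma~\ref{nested}.
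With the mirror statement, this shows that all the blocks of $R'$ are properly contained in $K$.
The carriers of $K$ are outer entries of these blocks.
Since $x\in X(R)\cap X(R')$, it follows that $x$ is a west or a north entry of $K$.

If $x$ is a west entry, then $x\prec c$ by (V). The entry $a(R')$ is $c$ or lies to its right, so $x\in A(R')$ by (H).
If $x$ is a north entry, then $\ell (K)\prec x$ by Lemma~\ref{basic}(4).
When $\ell (R')\neq \ell (K)$, (H) gives $\ell^+ (R')\prec x$.
When $\ell (R')=\ell (K)$, the set $U(R')$ is tight by the mirror of the fact above, and it contains $x$ because $x>c$.
Either way $x\in Z^* (R')$. In all cases we contradict \eqref{inactive}. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\prec'$ be obtained from $\prec$ by changing the orientation of every $\{ u,v\}$ which is reversed by at least one run.
By Proposition~\ref{proper}, it suffices to show that $\prec'$ is a weak schedule without defects.

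If no run is active at $x$, then (H) at $x$ is inherited from $\prec$. Otherwise exactly one run $R$ is.
Consider the entries to the right of $x$.
By \eqref{inactive} and (H), those before the columns of $R$ precede $x$, and those after the columns follow $x$;
these relations are unchanged in $\prec'$.
The columns compare with $x$ as they do in $\prec_R$.
So (H) holds at $x$ by Lemma~\ref{local}(1). Condition (V) follows by mirror symmetry.

Suppose that $x,y,h$ is a defect of $\prec'$.
By Lemma~\ref{basic}, $x$ and $y$ carry a common block $K$ containing $h$, and we may take $h$ to be a minimum.
We find a run $R$ such that $\prec'$ agrees with the linear order $\prec_R$ on these three entries, which is impossible.

If some run $R$ reverses $\{ x,y\}$, then $y\notin L(R)$ and $x\notin U(R)$.
So the minimum $h$ satisfies $f(R)\leq h\leq \ell (R)$ and belongs to $W(R)$.
By Lemma~\ref{unique} and its mirror image, no other run reverses $\{ x,h\}$ or $\{ y,h\}$, so $R$ is as required.

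If no run reverses $\{ x,y\}$, observe that $\{ x,h\}$ and $\{ y,h\}$ can only be reversed by a run having $K$ as a block.
The block $K$ is mixed for $\prec$: otherwise neither would be reversed, and then $x\prec K\prec y$.
The run containing $K$ is as required.
\end{proof}

The proof uses (J) only for the belts of chains.
This gives a new proof of the theorem of Pierrot and Rossin \cite{PR2}, in a stronger form.

\begin{corollary}
Sortability can be decided in nondeterministic logarithmic space, and hence in polynomial time.
\end{corollary}

\begin{proof}
A block is specified by a carrier and one of its entries.
Two entries of $Q(x)$ are in the same block unless some position between them splits $Q(x)$ as a direct sum.
So membership in blocks, tightness and the relation $\rightarrow$ can be tested in logarithmic space.
A chain is specified by its first and last block, and can be traversed in the same space.
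A knot can therefore be guessed one step at a time, each jam being certified by a cycle with at most as many arcs as $\pi$ has entries.
To conclude, recall that nondeterministic logarithmic space is closed under complement \cite{I,Sz}.
\end{proof}

\section{The basis}\label{basis}

We now use belts to construct minimal unsortable permutations.
A \emph{history} is a sequence of events in which every entry arrives once and later departs.
It determines the permutation whose positions follow the order of arrival and whose values follow the order of departure.
Exchanging an arrival with an adjacent departure of another entry does not change the permutation.

Our histories have a distinguished increasing sequence $X=\{ x_1 \up \cdots \up x_N \}$.
The letters $\w{e}$ and $\w{o}$ denote the next arrival and the next departure in $X$.
The letter $\w{h}$ denotes a new entry which arrives and departs at once,
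and a pair of brackets denotes the arrival and the departure of a new entry. We put
$$
\w{E}=[\w{eeh}],\qquad \w{O}=[\w{hoo}],\qquad \w{B}=[\w{hoeh}].
$$
In the two constructions below, $X$ and the remaining entries form a belt.
By the proof of Proposition~\ref{sound}, the permutation is unsortable if this belt has no staircase.
The definition of a staircase gives the following constraints, where $v$ is the departing and $z$ the arriving entry of $X$:
\begin{center}
\begin{tabular}{|c|c|}
\hline
factor & constraint \\
\hline
$\w{E}$ or $\w{O}$ & $\varphi$ is equal on its two entries of $X$ \\
\hline
$\w{B}$ & $\varphi (z)=\varphi (v)+2$ \\
\hline
$\w{eho}$ & $\varphi (z)\leq \varphi (v)+2$ \\
\hline
$\w{ohe}$ & $\varphi (z)\geq \varphi (v)+2$ \\
\hline
\end{tabular}
\end{center}
A \emph{window} $i\rightarrow j$ is a place in the history, outside all brackets,
at which $i$ entries of $X$ have departed and $j$ have arrived.

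\begin{lemma}\label{windows}
Suppose that brackets are not nested, and that inside each of them every $\w{o}$ precedes every $\w{e}$.
If there is a path of windows from $0$ to $N$, then the permutation is sortable.
\end{lemma}

\begin{proof}
Follow the history. The entries of $X$ arrive in the first stack and depart from the second.
At each window $i\rightarrow j$ of the path with $i<j$, the second stack is empty, and we move the whole first stack into it.
Each $\w{h}$ goes straight through.
The entry of a bracket waits in the first stack during the letters $\w{o}$, and in the second during the letters $\w{e}$.
\end{proof}

\begin{theorem}
Every 321-avoiding permutation is contained in some element of the basis of the class of sortable permutations.
Moreover, the number of basis elements of length at most $n$ is $\Omega (2^{n/6}/n^8 )$.
\end{theorem}

\begin{proof}
For $d,t\geq 1$ and $G_1 ,\ldots ,G_{t-1}\in \{ \w{eho},\w{B}\}$, let $\pi$ be the permutation with history
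$$
\w{e}\,\w{E}^d\,\w{o}\ (\w{ohe})\,G_1\,(\w{ohe})\,G_2 \cdots G_{t-1}\,(\w{ohe})\ \w{e}\,\w{O}^d\,\w{o}.
$$
Here $N=2d+2t+1$. Suppose that there is a staircase, and write $\varphi_i =\varphi (x_i )$.
The factors $\w{E}$ give $\varphi_{2i}=\varphi_{2i+1}$ for $1\leq i\leq d$.
The $i$-th factor $\w{ohe}$ and the factor $G_i$ give, respectively,
$$
\varphi_{2d+2i}\geq \varphi_{2i}+2,\qquad \varphi_{2d+2i+1}\leq \varphi_{2i+1}+2 .
$$
By induction, $\varphi_{2i}=\varphi_{2i+1}$ for $1\leq i<d+t$.
The mirror argument gives $\varphi_{2i-1}=\varphi_{2i}$ for $1<i\leq d+t$.
So $\varphi_2 =\cdots =\varphi_{N-1}$, against $\varphi_{2d+2}\geq \varphi_2 +2$. Thus $\pi$ is not sortable.

The history has windows from 0 to each of $1,3,\ldots ,2d+1$,
windows $j\rightarrow j+2d$ for $1\leq j\leq 2t$, and windows from each of $2t,2t+2,\ldots ,2t+2d$ to $N$.
So, among $1,\ldots ,N-1$, every odd number can be reached from 0, and $N$ can be reached from every even number.
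By Lemma~\ref{windows}, each of the following deletions makes $\pi$ sortable.
\begin{itemize}
\item Deleting $x_j$, with $1<j<N$, identifies the numbers $j-1$ and $j$.
\item Deleting the $\w{h}$ of the $i$-th factor $\w{ohe}$ lets us rewrite this factor as $\w{eo}$.
This creates the window $2i-1\rightarrow 2d+2i$.
\item Deleting an entry of $G_i$ which is not in $X$ lets us rewrite $G_i$ as $\w{oe}$, $\w{hoeh}$, $\w{o}[\w{eh}]$ or $[\w{ho}]\w{e}$.
This creates the window $2i+1\rightarrow 2d+2i$.
\end{itemize}
Hence an occurrence of a basis element in $\pi$ uses all these entries.
It also uses $x_1$ and $x_N$. Indeed, once $x_N$ is deleted, the history ends with a factor $\w{O}=[\w{hoo}]$.
There we may treat the entry of the bracket as a last entry of $X$, so that the factor reads $\w{ehooo}$
and creates the window $N-2\rightarrow N$. The case of $x_1$ is the mirror one.

Now take $d=1$. We get $2^{t-1}$ permutations of length at most $6t+4$.
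They are distinct, since $X$ is the set of left-to-right maxima and the brackets are the other entries which are not minima.
Each of them is obtained from a basis element by inserting at most four entries, which can be done in $O(t^8 )$ ways.
This proves the lower bound.

Finally, take $G_i =\w{eho}$ for all $i$.
The entries which arrive and depart in the periodic part lie, with bounded spacing, within bounded distance of two lines of slope 1 at vertical distance $4d$:
the letters $\w{h}$ along one, and the entries of $X$ along the other.
Every 321-avoiding permutation can be drawn on any two parallel lines of positive slope \cite{Wa}.
Enlarge such a drawing until its lines are at vertical distance $4d$, and move each point to a nearby entry.
If $d$ and then $t$ are large enough, this gives an occurrence made of entries listed above.
\end{proof}

We close the section by showing that jams are really needed.

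\begin{prop}
There is an unsortable permutation in which every knot uses (J).
\end{prop}

\begin{proof}
Consider the history
$\w{e}\,\w{E}\,\w{o}\,\w{B}^2\,\w{E}\,\w{B}^4\ \w{ohe}\ \w{B}^4\,\w{O}\,\w{B}^2\,\w{e}\,\w{O}\,\w{o}$,
which has $N=19$ and is its own mirror image.
A staircase has $\varphi_2 =\varphi_3$ and $\varphi_6 =\varphi_7$,
and the factors $\w{B}$ turn these into $\varphi_8 =\varphi_9$ and $\varphi_{10}=\varphi_{11}$.
In the mirror we get $\varphi_{11}=\varphi_{12}$ and $\varphi_9 =\varphi_{10}$.
The central factor requires $\varphi_{12}\geq \varphi_8 +2$, so the permutation is not sortable.

We now assign to each entry $x$ a time $\tau (x)$ at which it is present.
For a bracket, take a place after its letters $\w{o}$ and before its letters $\w{e}$.
For $x_1 ,\ldots ,x_{10}$ take the windows
$$
0\rightarrow 1,\ \ 1\rightarrow 3,\ \ 1\rightarrow 3,\ \ 3\rightarrow 5,\ \ 3\rightarrow 7,\ \
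4\rightarrow 8,\ \ 4\rightarrow 8,\ \ 5\rightarrow 9,\ \ 7\rightarrow 11,\ \ 8\rightarrow 11,
$$
and for $x_{11},\ldots ,x_{19}$ the mirror images of the first nine.
No entry of $Q(x)$ is present at time $\tau (x)$.
For $x\up y$, one checks on this list that $y$ is present at time $\tau (x)$ if and only if $x$ is present at time $\tau (y)$.

For $y$ to the right of $x$, put $y\prec x$ if and only if $y$ arrives before $\tau (x)$.
By the two facts just stated, for $y$ below $x$ we have $y\prec x$ if and only if $y$ departs before $\tau (x)$.
So $\prec$ is a weak schedule.
The only tight entries $x\up y$ are those of a factor $\w{E}$ or $\w{O}$, and they have $\tau (x)=\tau (y)$.
This excludes $x\prec u\prec y$ when $u$ is to the right of $x$ or below $y$,
and Lemma~\ref{basic}(1) excludes it otherwise.
So $\prec$ avoids all conflicts (H), (V) and (T), and no knot can be made from these alone.
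\end{proof}

\section{Further work}\label{conclusion}

Theorem~\ref{main} describes a set of avoided patterns, but it does not single out the minimal ones.
Section~\ref{basis} shows that no finite collection of families with boundedly many members of each length can list them.
It would be interesting to determine the growth rate of the basis and the nature of its generating function.

We have made no attempt to optimize the running time.
Blocks and runs are arranged in a nested fashion, and it is natural to ask whether this can be used to test sortability in linear time.

Finally, the enumeration of sortable permutations remains open.
The main obstacle is that one permutation may have many schedules,
so a first step would be to use forcing to describe all of them, or to select a canonical one.

\end{document}
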